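\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SA}{\mathrm{SA}}
\newcommand{\ST}{\mathrm{ST}}
\newcommand{\meta}{S^\omega}
\newcommand{\imp}{\Rightarrow}
\newcommand{\hr}[3]{\{{#1}\cdot{#2}\cdot{#3}\}}
\newcommand{\pair}[1]{\langle{#1}\rangle}
\newcommand{\sr}{\mathrel{\mathrm{sr}}}
\newcommand{\kw}[1]{\mathsf{#1}}
\newcommand{\proj}{\kw{proj}}
\newcommand{\true}{\kw{true}}
\newcommand{\false}{\kw{false}}
\newcommand{\letin}[3]{\kw{let}\ {#1}={#2}\ \kw{in}\ {#3}}
\newcommand{\ite}[3]{\kw{if}\ {#1}\ \kw{then}\ {#2}\ \kw{else}\ {#3}}
\newcommand{\run}[2]{{#1}\leftarrow{#2};\ }
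\newcommand{\rl}[3]{\frac{#2}{#3}\,{\scriptstyle #1}}

\title[Stateful realizability by sequencing]{Stateful realizability by sequencing:\\ A short proof of Powell's soundness theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Program extraction, modified realizability, Hoare triples, state monad}

\begin{document}

\begin{abstract}
Powell's logic $\SL$ annotates first-order proofs with pre- and postconditions on an abstract state, and its soundness theorem turns each proof into a provably correct functional/imperative program. We give a short proof of this theorem, including its extension by additional axioms. One sequencing argument deals with the state for all the logical rules at once, and what is left of each rule is a clause in the definition of realizability. We then treat the extension to arithmetic, where we show that the while rule reduces to induction, so that neither a while operator nor a separate verification of it is needed.
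\end{abstract}

\maketitle

\section{Introduction}

Kreisel's modified realizability \cite{Kre59} reads an intuitionistic proof as a functional program. Hoare logic \cite{Hoa69} describes an imperative program by the assertions that hold before and after it runs. Powell \cite{Pow24} combined the two in a logic $\SL$, whose sequents $\Gamma\vdash_S\hr{\alpha}{A}{\beta}$ express that, starting in a state satisfying $\alpha$, one can produce evidence for $A$ and finish in a state satisfying $\beta$. His main result \cite[Theorem 5.4]{Pow24} is that every derivation yields a term of a call-by-value language $\ST$ that does this, provably in a metatheory $\meta$.

The original proof, which is the only one we know of, has fourteen separate cases. Most of them follow the intermediate states through the extracted program, and one needs a preparatory calculation on currying. In this paper we show that these calculations can be avoided. Every logical rule of $\SL$ runs at most two of its premises in sequence and then takes one last step: it returns a value, calls a function, or passes control to another premise. The sequencing can be justified once for all rules, and the last step is correct by the definition of realizability. Our proof is still an induction on derivations, but the state is examined only in one elementary lemma and never appears in the induction itself.

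The extension to arithmetic \cite[Theorem 6.3]{Pow24} allows a further saving. Its original proof introduces two recursive operators, a recursor and a while loop, and verifies each by its own induction. We reduce the while rule to the induction rule by a few inferences of the logic. This removes the second operator and the second induction, and puts the realizers in a smaller language.

The tools we use are well known. Monadic notation for call-by-value programs goes back to Moggi \cite{Mog91}. The rules for returning and sequencing in Lemma \ref{lem:state} are those of Hoare type theory \cite{NMB08}, Atkey's parameterised monads \cite{Atk09} and Swierstra's Hoare state monad \cite{Swi09}. Closest to our argument is the work of Birolo \cite{Bir13}, already an influence on \cite{Pow24}, who derives the soundness of a monadic realizability for Heyting arithmetic from a few closure properties of the monad. Cohen et al.\ \cite{CGKM25} give a monadic interpretation of higher-order logic in a similar spirit. The logics interpreted in these last two works have no pre- and postconditions, so their theorems do not contain Powell's. Our contribution is the uniform treatment of the rules of $\SL$, together with the reduction of the while rule. We take only definitions from \cite{Pow24}, and assume no result from any of these papers.

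\subsubsection*{Overview of the paper}
Sections \ref{sec:logic} and \ref{sec:terms} recall the logic, the term language and its semantics. The proof of the soundness theorem is in Section \ref{sec:sound}, and arithmetic is treated in Section \ref{sec:arith}.

\section{The system $\SL$: Proofs with pre- and postconditions}
\label{sec:logic}

Fix a first-order signature with at least one constant, and write $e$ for its terms, which we call \emph{individual terms}. \emph{State formulas} $\alpha,\beta,\gamma,\delta$ are propositional combinations of $\top$, $\bot$ and atoms $p(\vec e\,)$, where $p$ is a state predicate symbol. \emph{Main formulas} $A,B,F$ and \emph{triples} $T$ are given by
\[
A::=\top\mid\bot\mid P(\vec e\,)\mid A\wedge A\mid A\vee A\mid\exists x\,A\mid A\imp T\mid\forall x\,T,
\qquad T::=\hr{\alpha}{A}{\beta}.
\]
State sequents $\vec\alpha\vdash_H\beta$ are derived in classical propositional logic from a set $\Delta_H$ of axioms. Main sequents $\Gamma\vdash_S T$, where $\Gamma$ is a set of labelled main formulas $A^u$, are derived by the rules of Figure \ref{fig:rules} from a set $\Delta_S$ of axioms. We identify formulas that differ only in the names of bound variables, so an eigenvariable can be taken to be the quantified variable.

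\begin{figure}[ht]
\caption{The rules of $\SL$. We write $T$ for $\Gamma\vdash_S T$, and $A^u\vdash T$ for $\Gamma,A^u\vdash_S T$.}
\label{fig:rules}
\small
\begin{gather*}
\textbf{Logical rules}\\[1mm]
\rl{ax}{A^u\in\Gamma}{\hr{\alpha}{A}{\alpha}}\qquad
\rl{\top I}{}{\hr{\alpha}{\top}{\alpha}}\qquad
\rl{\imp I}{A^u\vdash T}{\hr{\gamma}{A\imp T}{\gamma}}\qquad
\rl{\forall I}{T}{\hr{\gamma}{\forall x\,T}{\gamma}}\\[2mm]
\rl{\wedge I}{\hr{\alpha}{A}{\beta}\quad\hr{\beta}{B}{\gamma}}{\hr{\alpha}{A\wedge B}{\gamma}}\qquad
\rl{\wedge E_i}{\hr{\alpha}{A_0\wedge A_1}{\beta}}{\hr{\alpha}{A_i}{\beta}}\qquad
\rl{\vee I_i}{\hr{\alpha}{A_i}{\beta}}{\hr{\alpha}{A_0\vee A_1}{\beta}}\\[2mm]
\rl{\exists I}{\hr{\alpha}{A[e/x]}{\beta}}{\hr{\alpha}{\exists x\,A}{\beta}}\qquad
\rl{\imp E}{\hr{\alpha}{A\imp\hr{\gamma}{B}{\delta}}{\beta}\quad\hr{\beta}{A}{\gamma}}{\hr{\alpha}{B}{\delta}}\\[2mm]
\rl{\forall E}{\hr{\alpha}{\forall x\,\hr{\beta}{A}{\gamma}}{\beta[e/x]}}{\hr{\alpha}{A[e/x]}{\gamma[e/x]}}\qquad
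\rl{\vee E}{\hr{\alpha}{A\vee B}{\beta}\quad A^u\vdash\hr{\beta}{F}{\gamma}\quad B^v\vdash\hr{\beta}{F}{\gamma}}{\hr{\alpha}{F}{\gamma}}\\[2mm]
\rl{\exists E}{\hr{\alpha}{\exists x\,A}{\beta}\quad A^u\vdash\hr{\beta}{F}{\gamma}}{\hr{\alpha}{F}{\gamma}}\qquad
\rl{\bot E}{\hr{\alpha}{\bot}{\beta}}{\hr{\alpha}{F}{\gamma}}\\[1mm]
\text{$x$ is not free in $\Gamma$ for $\forall I$, and not free in $\Gamma,\alpha,\beta,\gamma,F$ for $\exists E$}\\[2mm]
\textbf{Hoare rules}\\[1mm]
\rl{cons}{\alpha\vdash_H\beta\quad\hr{\beta}{A}{\gamma}\quad\gamma\vdash_H\delta}{\hr{\alpha}{A}{\delta}}\qquad
\rl{cond}{\vdash_H\alpha\vee\beta\quad\hr{\alpha\wedge\gamma}{A}{\delta}\quad\hr{\beta\wedge\gamma}{A}{\delta}}{\hr{\gamma}{A}{\delta}}
\end{gather*}
\end{figure}

Call a premise of a logical rule a \emph{side premise} if an assumption or a variable is discharged from it, and a \emph{chained premise} otherwise. The figure shows that in every logical rule the $n\leq2$ chained premises and the conclusion have the shape
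\begin{equation}
\label{eq:chain}
\frac{\hr{\alpha_0}{B_1}{\alpha_1}\quad\cdots\quad\hr{\alpha_{n-1}}{B_n}{\alpha_n}}{\hr{\alpha_0}{F}{\gamma}}.
\end{equation}

\section{The system $\ST$ and its monadic embedding into \texorpdfstring{$\meta$}{the metatheory}}
\label{sec:terms}

The language $\ST$ is a simply typed lambda calculus, with types $X::=D\mid C\mid X\times X\mid X+X\mid X\to X$. Here $D$ is the type of individuals and $C$ the type of commands. Besides variables, abstraction and application, it has:
\begin{itemize}
\item pairs $s\circ t$, projections $p_i\,s$, injections $\iota_i\,s$, and $\kw{elim}\;r\,s\,t:Z$ for $r:X+Y$, $s:X\to Z$ and $t:Y\to Z$;
\item constants $\kw{skip}:C$ and $\kw{default}_X:X$, the function symbols $f:D^n\to D$ (of type $D$ if $n=0$), and a set $\Lambda_S$ of further constants;
\item conditionals $\ite{\alpha}{s}{t}$, where the variables of the state formula $\alpha$ have type $D$.
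\end{itemize}

\subsection{The metatheory}
The theory $\meta$ is extensional many-sorted predicate logic, over the types built from $D$, $1$, $\mathrm{Bool}$ and a type $S$ of states by $\times$ and $\to$. It has lambda abstraction and pairing with their usual equations, and the symbols of the signature. There are exactly two booleans, with $\kw{case}\;\false\;y\,z=y$ and $\kw{case}\;\true\;y\,z=z$. State predicates take an extra argument $\pi:S$, and $[\alpha](\pi)$ is the result of replacing each atom $p(\vec e\,)$ of $\alpha$ by $p(\vec e,\pi)$. For $\alpha$ with variables $\vec x$ there are constants $\chi_\alpha$ such that $\chi_\alpha\,\vec x\,\pi\,y\,z$ equals $y$ if $[\alpha](\pi)$, and $z$ if $\neg[\alpha](\pi)$. We write $\Lambda_{\meta}$ for any further constants and (universally closed) axioms.

Like \cite{Pow24}, we use $\true\neq\false$ and excluded middle for the formulas $[\alpha](\pi)$. Both are tacit there, the first in the case of $\vee I$ and the second in the interpretation of state sequents.

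\subsection{The embedding of terms}
Let $MX:=S\to X\times S$. For $m,m'$ and $k$ of such types, where $k$ may contain the variable $a$, put
\begin{gather*}
\eta\,a:=\lambda\pi.\pair{a,\pi},\qquad
(\run{a}{m}k):=\lambda\pi.(\lambda a.k)(\proj_0(m\pi))(\proj_1(m\pi)),\\
\kw{test}_\alpha(m,m'):=\lambda\pi.\,\chi_\alpha\,\vec x\,\pi\,(m\pi)\,(m'\pi).
\end{gather*}
A tuple of variables in the position of $a$ names the components of $a$. Types of $\ST$ are translated by
\begin{gather*}
[D]:=D,\qquad[C]:=1,\qquad[X\times Y]:=[X]\times[Y],\\
[X+Y]:=\mathrm{Bool}\times[X]\times[Y],\qquad[X\to Y]:=[X]\to M[Y].
\end{gather*}
Each $[X]$ has a closed term $0_X$, built from a constant of the signature, and we set $\kw{in}_0\,a:=\pair{\false,a,0}$ and $\kw{in}_1\,a:=\pair{\true,0,a}$. The following is \cite[Definition 4.7]{Pow24} in this notation.

\begin{defi}
\label{def:den}
A term $t:X$ of $\ST$ has the \emph{denotation} $[t]:M[X]$ given by
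\begin{align*}
[x]&:=\eta\,x & [s\circ t]&:=\run{a}{[s]}\run{b}{[t]}\eta\pair{a,b}\\
[\kw{skip}]&:=\eta\,() & [p_i\,s]&:=\run{a}{[s]}\eta(\proj_i\,a)\\
[\kw{default}_X]&:=\eta\,0_X & [\iota_i\,s]&:=\run{a}{[s]}\eta(\kw{in}_i\,a)\\
[f]&:=\eta(\lambda x.\eta(fx)) & [s\,t]&:=\run{g}{[s]}\run{a}{[t]}g\,a\\
[\lambda x.t]&:=\eta(\lambda x.[t]) & [\ite{\alpha}{s}{t}]&:=\kw{test}_\alpha([s],[t])
\end{align*}
\[
[\kw{elim}\;r\,s\,t]:=\run{\pair{d,u,v}}{[r]}\kw{case}\;d\;(\run{g}{[s]}g\,u)\;(\run{g}{[t]}g\,v),
\]
with $[f]:=\eta f$ for nullary $f$. Each constant of $\Lambda_S$ comes with a given denotation.
\end{defi}

The only equation that we need for calculating denotations is the \emph{unit law}
\[
(\run{a}{\eta\,w}k)=k[w/a],
\]
which holds by $\beta$-conversion and extensionality. Reading $f(e_1,\dots,e_n)$ as $f(e_1\circ\cdots\circ e_n)$, it gives $[e]=\eta\,e$ by induction on the individual term $e$. For the abbreviations
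\begin{align*}
\letin{x}{s}{t}&\ :\equiv\ (\lambda x.t)\,s,\\
\letin{\pair{x,u}}{s}{t}&\ :\equiv\ \letin{z}{s}{\letin{x}{p_0\,z}{\letin{u}{p_1\,z}{t}}}\qquad(z\text{ fresh}),
\end{align*}
it gives the denotations $(\run{x}{[s]}[t])$ and $(\run{\pair{x,u}}{[s]}[t])$ respectively.

\section{The realizability interpretation and its soundness}
\label{sec:sound}

We recall Definitions 5.1 and 5.2 of \cite{Pow24}, using tuples of variables to name components as above.

\begin{defi}[Realizability]
\label{def:sr}
The type $\tau(A)$ of $\ST$, and the formula $a\sr A$ of $\meta$ for $a:[\tau(A)]$, are defined as follows. Here $Q$ is $\top$, $\bot$ or $P(\vec e\,)$, and $\tau(\hr{\alpha}{A}{\beta}):=\tau(A)$.
\begin{align*}
\tau(Q)&:=C & a\sr Q&:=Q\\
\tau(A\wedge B)&:=\tau(A)\times\tau(B) & \pair{a,b}\sr A\wedge B&:=(a\sr A)\wedge(b\sr B)\\
\tau(A\vee B)&:=\tau(A)+\tau(B) & \pair{d,u,v}\sr A\vee B&:=(d=\false\imp u\sr A)\wedge(d=\true\imp v\sr B)\\
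\tau(\exists x\,A)&:=D\times\tau(A) & \pair{x,u}\sr\exists x\,A&:=u\sr A\\
\tau(A\imp T)&:=\tau(A)\to\tau(T) & g\sr(A\imp T)&:=\forall u\,(u\sr A\imp g\,u\sr T)\\
\tau(\forall x\,T)&:=D\to\tau(T) & g\sr\forall x\,T&:=\forall x\,(g\,x\sr T)
\end{align*}
For $m:M[\tau(A)]$ we put
\[
m\sr\hr{\alpha}{A}{\beta}:=\forall\pi\,\bigl([\alpha](\pi)\imp(\proj_0(m\pi)\sr A)\wedge[\beta](\proj_1(m\pi))\bigr).
\]
A term $t:\tau(T)$ of $\ST+\Lambda_S$ \emph{realizes} the sequent $\Gamma\vdash_S T$ if
\begin{enumerate}
\item $\meta+\Lambda_{\meta}$ proves $[t]\sr T$ from the assumptions $u\sr A$ for $A^u\in\Gamma$, and
\item each free variable of $t$ is a label $u:\tau(A)$ with $A^u\in\Gamma$, or a free variable $x:D$ of the sequent.
\end{enumerate}
\end{defi}

Being structural, the definition of $\sr$ commutes with the substitution of individual terms. Condition (2) can always be met once (1) is. Indeed, a variable $y:X$ that violates it is removed by passing to $\letin{y}{\kw{default}_X}{t}$, whose denotation is $[t][0_X/y]$, and substituting $0_X$ for $y$ in the proof required by (1). So we need only verify (1).

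From now on we assume, as in \cite{Pow24}, that $\Lambda_{\meta}$ contains $[\vec\alpha](\pi)\imp[\beta](\pi)$ for each axiom $\vec\alpha\vdash_H\beta$ of $\Delta_H$. The next lemma is the only place where we look at a state.

\begin{lem}
\label{lem:state}
The following are provable in $\meta+\Lambda_{\meta}$.
\begin{enumerate}
\item[(a)] If $a\sr A$, then $\eta\,a\sr\hr{\alpha}{A}{\alpha}$.
\item[(b)] If $m\sr\hr{\alpha}{A}{\beta}$, and $k\sr\hr{\beta}{B}{\gamma}$ whenever $a\sr A$, then $(\run{a}{m}k)\sr\hr{\alpha}{B}{\gamma}$. Here $a$ is not free in $A,B,\beta,\gamma$.
\item[(c)] Given $\alpha\vdash_H\beta$ and $\gamma\vdash_H\delta$: if $m\sr\hr{\beta}{A}{\gamma}$, then $m\sr\hr{\alpha}{A}{\delta}$.
\item[(d)] Given $\vdash_H\alpha\vee\beta$: if $m\sr\hr{\alpha\wedge\gamma}{A}{\delta}$ and $m'\sr\hr{\beta\wedge\gamma}{A}{\delta}$, then $\kw{test}_\alpha(m,m')\sr\hr{\gamma}{A}{\delta}$.
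\end{enumerate}
\end{lem}

\begin{proof}
Part (a) holds because $\eta\,a\,\pi=\pair{a,\pi}$. For (b), assume $[\alpha](\pi)$ and let $\pair{a,\pi'}:=m\pi$. Then $a\sr A$ and $[\beta](\pi')$, so the result $k\pi'$ consists of a realizer of $B$ and a state satisfying $\gamma$.

Adding the argument $\pi$ to every atom turns a derivation of a state sequent into a derivation in $\meta+\Lambda_{\meta}$, and this gives (c). For (d), assume $[\gamma](\pi)$. If $[\alpha](\pi)$, the result is $m\pi$ and the hypothesis on $m$ applies. Otherwise $[\beta](\pi)$ holds, the result is $m'\pi$, and the hypothesis on $m'$ applies.
\end{proof}

\begin{thm}[Soundness; {\cite[Theorem 5.4]{Pow24}}]
\label{thm:main}
Suppose that each axiom in $\Delta_S$ has a realizer. Then from any derivation in $\SL+\Delta_H+\Delta_S$ we can construct a term of $\ST+\Lambda_S$ that realizes its end sequent. In particular, derivations in $\SL$ have realizers in $\ST$, provably in $\meta$.
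\end{thm}

\begin{proof}
It suffices to construct, for each rule, a realizer of the conclusion from realizers of the premises. We argue in $\meta+\Lambda_{\meta}$ under the assumptions belonging to $\Gamma$. For $cons$ we keep the realizer, and for $cond$ we combine the two realizers $s,s'$ into $\ite{\alpha}{s}{s'}$. These are correct by parts (c) and (d) of Lemma \ref{lem:state}.

Now take a logical rule, in the form (\ref{eq:chain}). Let $s_1,\dots,s_n$ realize its chained premises and $r,r'$ its side premises, with discharged labels chosen distinct. Define $t$ by the table below.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llll}
rule & term $t$ & hypotheses $a_j\sr B_j$ & last step $k$\\
\hline
$ax$ & $u$ & & $\eta\,u$\\
$\top I$ & $\kw{skip}$ & & $\eta\,()$\\
$\imp I$ & $\lambda u.r$ & & $\eta(\lambda u.[r])$\\
$\forall I$ & $\lambda x.r$ & & $\eta(\lambda x.[r])$\\
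$\wedge I$ & $s_1\circ s_2$ & $a\sr A,\quad b\sr B$ & $\eta\pair{a,b}$\\
$\wedge E_i$ & $p_i\,s_1$ & $a\sr A_0\wedge A_1$ & $\eta(\proj_i\,a)$\\
$\vee I_i$ & $\iota_i\,s_1$ & $a\sr A_i$ & $\eta(\kw{in}_i\,a)$\\
$\exists I$ & $e\circ s_1$ & $a\sr A[e/x]$ & $\eta\pair{e,a}$\\
\hline
$\imp E$ & $s_1\,s_2$ & $g\sr(A\imp T),\quad a\sr A$ & $g\,a$\\
$\forall E$ & $s_1\,e$ & $g\sr\forall x\,T$ & $g\,e$\\
\hline
$\vee E$ & $\kw{elim}\;s_1\,(\lambda u.r)\,(\lambda v.r')$ & $\pair{d,u,v}\sr A\vee B$ & $\kw{case}\;d\;[r]\;[r']$\\
$\exists E$ & $\letin{\pair{x,u}}{s_1}{r}$ & $\pair{x,u}\sr\exists x\,A$ & $[r]$\\
$\bot E$ & $\letin{a}{s_1}{\kw{default}}$ & $a\sr\bot$ & $\eta\,0$\\
\hline
\end{tabular}
\end{center}
In every row, Definition \ref{def:den} and the unit law give
\[
[t]=\run{a_1}{[s_1]}\cdots\ \run{a_n}{[s_n]}k,
\]
where $a_1,\dots,a_n$ are the variables or tuples in the third column. By $n$ applications of Lemma \ref{lem:state}(b), it therefore suffices to show that the hypotheses in that column imply
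\begin{equation}
\label{eq:last}
k\sr\hr{\alpha_n}{F}{\gamma}.
\end{equation}
The three blocks of the table correspond to three reasons for this.

\emph{Returning a value.} In the first block $k=\eta\,w$ and $\alpha_n$ is $\gamma$, so by Lemma \ref{lem:state}(a) we only need $w\sr F$. For $ax$ this is an assumption. For $\imp I$ and $\forall I$ it is the correctness of $r$, generalised over the discharged variable. In the other rows it is the clause of Definition \ref{def:sr} for the connective concerned.

\emph{Calling a function.} In the second block the triple in (\ref{eq:last}) is $T$, respectively $T[e/x]$. So (\ref{eq:last}) is an instance of the hypothesis on $g$.

\emph{Passing to a side premise.} In the third block any side premise has the triple in (\ref{eq:last}) as its conclusion. For $\vee E$, either $d=\false$, so that $u\sr A$ and $k=[r]$, or $d=\true$, so that $v\sr B$ and $k=[r']$. For $\exists E$ we have $u\sr A$ and $k=[r]$. Thus (\ref{eq:last}) is an instance of the correctness of $r$ or $r'$, which holds for all values of the discharged variables because these are not free in the triple or in the assumptions belonging to $\Gamma$. For $\bot E$ the hypothesis is $\bot$.
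\end{proof}

\section{The extension to arithmetic}
\label{sec:arith}

The system $\SA$ of \cite[Section 6]{Pow24} is $\SL$ over the language of primitive recursive arithmetic, with the additional axioms and rules of Figure \ref{fig:arith}. Accordingly, $D$ is now the type of natural numbers, and $\meta$ includes arithmetic in all finite types. We add to $\ST$ the recursor $\kw{rec}\;s\,t:D\to X$, for $s:X$ and $t:D\to X\to X$, with
\[
[\kw{rec}\;s\,t]:=\run{g}{[t]}\eta\,R,\qquad R\,0:=[s],\qquad R(n+1):=\run{a}{R\,n}\run{h}{g\,n}h\,a.
\]
Powell's calculus $\ST_N$ has this recursor and also a while operator. We will not need the latter, so the following theorem implies \cite[Theorem 6.3]{Pow24}.

\begin{figure}[ht]
\caption{The additional axioms and rules of $\SA$, with the conventions of Figure \ref{fig:rules}.}
\label{fig:arith}
\small
\begin{gather*}
\hr{\alpha}{e=e}{\alpha}\qquad\hr{\alpha}{e+1\neq0}{\alpha}\qquad\hr{\alpha}{e=e'}{\alpha}\ \text{ for each defining equation $e=e'$}\\[2mm]
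\frac{\hr{\alpha}{e=e'}{\beta}}{\hr{\alpha}{e'=e}{\beta}}\qquad
\frac{\hr{\alpha}{e+1=e'+1}{\beta}}{\hr{\alpha}{e=e'}{\beta}}\qquad
\frac{\hr{\alpha}{e=e'}{\beta}\quad\hr{\beta}{e'=e''}{\gamma}}{\hr{\alpha}{e=e''}{\gamma}}\\[2mm]
\rl{ext}{\hr{\alpha}{e=e'}{\beta}\quad\hr{\beta}{A(e)}{\gamma(e)}}{\hr{\alpha}{A(e')}{\gamma(e')}}\\[2mm]
\rl{ind}{\hr{\alpha}{A(0)}{\beta(0)}\qquad A(x)^u\vdash\hr{\beta(x)}{A(x+1)}{\beta(x+1)}}{\hr{\gamma}{\forall x\,\hr{\alpha}{A(x)}{\beta(x)}}{\gamma}}\qquad
\rl{while}{W_1\quad W_2\quad W_3}{A(x)\vdash\hr{\alpha(x)}{B}{\beta}}\\[2mm]
\begin{aligned}
W_1&:\quad A(x+1)\vdash\hr{\gamma(x+1)\wedge\alpha(x+1)}{A(x)}{\alpha(x)}\\
W_2&:\quad A(x+1)\vdash\hr{\neg\gamma(x+1)\wedge\alpha(x+1)}{B}{\beta}\\
W_3&:\quad A(0)\vdash\hr{\alpha(0)}{B}{\beta}
\end{aligned}\\[1mm]
\text{$x$ is not free in $\Gamma$ for $ind$, and not free in $\Gamma,B,\beta$ for $while$}
\end{gather*}
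\end{figure}

\begin{thm}
\label{thm:arith}
Theorem \ref{thm:main} holds with $\SA$ in place of $\SL$ and $\ST+\kw{rec}$ in place of $\ST$.
\end{thm}

\begin{proof}
\emph{Equality and successor.} These axioms and rules all have the shape (\ref{eq:chain}), so we take
\[
t:=\letin{a_1}{s_1}{\cdots\ \letin{a_n}{s_n}{t'}}
\]
and again need only (\ref{eq:last}), with $k=[t']$. For $ext$, let $t':=a_2$. Then (\ref{eq:last}) follows from Lemma \ref{lem:state}(a) and the hypothesis $e=e'$. For $e+1\neq0$, which is an implication whose antecedent has no realizer, let $t':=\lambda u.\kw{skip}$. In the other cases the conclusion is an equation that follows in $\meta$ from the hypotheses, and we let $t':=\kw{skip}$.

\emph{Induction.} Let $s$ and $r$ realize the two premises, and put $t:=\lambda x.(\kw{rec}\;s\,(\lambda x.\lambda u.r))\,x$. By the unit law, $[t]=\eta(\lambda x.R\,x)$, where
\[
R\,0=[s],\qquad R(n+1)=\run{u}{R\,n}[r][n/x].
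\]
Induction on a fresh variable $n$ gives $R\,n\sr\hr{\alpha}{A(n)}{\beta(n)}$, the step being Lemma \ref{lem:state}(b). Now set $n:=x$, generalise over $x$, and apply Lemma \ref{lem:state}(a).

\emph{The while rule.} Sequents that have a realizer are closed under all the rules treated so far, and clearly also under adding assumptions. We use these operations to pass from $W_1,W_2,W_3$ to the conclusion. Let $y$ be fresh, and put
\[
G(x):=A(x)\imp\hr{\alpha(x)}{B}{\beta},\qquad\delta:=\alpha(y).
\]
In the context $\Gamma,G(x),A(x+1)$, the rule $\imp E$ applied to the assumption $G(x)$ and to $W_1$ gives $\hr{\gamma(x+1)\wedge\alpha(x+1)}{B}{\beta}$. From this and $W_2$, the rule $cond$ gives $\hr{\alpha(x+1)}{B}{\beta}$. Applying $\imp I$ to $W_3$ and to this last sequent, we obtain
\[
\Gamma\vdash_S\hr{\delta}{G(0)}{\delta}\qquad\text{and}\qquad\Gamma,G(x)\vdash_S\hr{\delta}{G(x+1)}{\delta}.
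\]
Since $x$ does not occur in $\delta$, the rule $ind$ followed by $\forall E$ gives $\Gamma\vdash_S\hr{\delta}{G(y)}{\delta}$. But $\delta$ is the precondition inside $G(y)$, so $\imp E$ with the assumption $A(y)$ gives
\[
\Gamma,A(y)\vdash_S\hr{\alpha(y)}{B}{\beta}.
\]
If $t$ realizes this sequent, then $\letin{y}{x}{t}$, whose denotation is $[t][x/y]$, realizes the conclusion of the while rule.
\end{proof}

\begin{rem}
Expressing a bounded loop by recursion at a function type is a familiar device. The point to watch here is that $\SL$ has no frame rule, so the induction itself must record that building the function leaves the initial assertion intact. This is the role of $\delta$. The price of the reduction is that a loop appears in the extracted program as a recursion, and no longer as an explicit while command.
\end{rem}

\section{Directions for future work}

The proofs of Theorems \ref{thm:main} and \ref{thm:arith} use nothing about the state monad beyond the unit law and Lemma \ref{lem:state}. To interpret the same rules with another effect, it is therefore enough to supply operations $\eta$, $\leftarrow$ and $\kw{test}$, and a meaning for $m\sr\hr{\alpha}{A}{\beta}$, that have these properties. Likewise, a new rule of the shape (\ref{eq:chain}) needs only a program for its last step. It would be interesting to see how far this helps with the partial and probabilistic extensions proposed in \cite[Section 7]{Pow24}.

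\end{document}
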